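\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{\textbf{A Short Proof of the\\ Delegated Contracting Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal limits the menus that an informed delegate may offer to an informed agent. \citet{TV} characterize what she can implement: incentive and participation constraints must hold at the interim stage for the delegate and ex post for the agent. We prove this in three short paragraphs, without appeal to the revelation principle or any other result. The constraints say that nobody gains by imitating another type or by opting out. Every equilibrium rules out such gains, and suitable menus leave no other deviations. The theorem rests on two conventions that the original proof uses tacitly. We show that it is false without either one, and describe what survives when they are dropped.
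\end{abstract}

\section{Introduction}

A regulator may approve the lists of plans that an insurer can sell, while leaving the insurer to pick a list and the customer to pick a plan. Which outcomes can she obtain in this way? The main theorem of \citet{TV}, henceforth TV, gives the answer. A social choice function is attainable exactly when the party who picks the list (the \emph{delegate}) has Bayesian incentives to participate and be truthful, and the party who picks the plan (the \emph{agent}) has those incentives ex post.

This note gives a shorter proof. Each inequality in the theorem compares a player's payoff with the payoff from imitating another type or from opting out. These deviations are available under any restriction on menus, which gives necessity. When each menu consists of the outcomes intended for one delegate type, they are the only pure deviations, which gives sufficiency.

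TV pass through an auxiliary centralized mechanism and invoke the revelation principle in each direction. For necessity, they also argue that the agent's strategy is deterministic on the support of the delegate's, and then integrate over the agent's beliefs and over menus. None of these steps is needed. An incentive constraint of the agent involves only two of his types, so it can be read off a single menu at which both behave as prescribed. Such a menu exists because two events of probability one intersect. The proof allows the same type spaces, payoffs, correlation, and mixed strategies as TV.

Two points in the statement require care. The social choice function must be implemented at every type profile, which is TV's definition when the prior has full support. And the agent must see which admissible offer was made, even if two offers list the same contracts. TV's proof relies on both conventions, although their definitions impose neither. Under the most literal reading of those definitions the theorem is false, so no proof can cover that reading. Section~\ref{sec:discussion} gives counterexamples and the statements that remain true. In particular, the second convention is unnecessary if the agent has strict preferences or can be charged a fee.

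\paragraph{Related Literature.}
The theorem and the menus used for sufficiency are due to TV, whose proof is the only earlier one we know of. Our ingredients are classical. Offering the range of an incentive compatible rule as a menu is the taxation principle \citep{Hammond,Rochet}. Letting one type imitate another is the idea behind the revelation principle \citep{DHM,Myerson}. Our contribution is to apply these ideas directly to the delegation game and to identify the conventions on which the result depends.

A related structure appears in the delegation mechanisms of \citet{BL}, where one player selects a dominant-strategy mechanism for the others. Their model excludes indifference, which is the source of our second counterexample. Requiring a choice to remain optimal once others' actions are seen is the theme of \citet{GL} and, in extensive forms, of \citet{HPZ}. Finally, Proposition~\ref{prop:plain} adds contracts that nobody signs. Such latent contracts are central to \citet{BMS}, where they discipline an informed firm. Here they serve only to tell menus apart.

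\section{The delegation game}\label{sec:model}

The primitives are those of TV. The delegate has type $\theta_1\in\Theta_1$ and the agent has type $\theta_2\in\Theta_2$. Types are private and have joint distribution $\mu_o$ on $\Theta=\Theta_1\times\Theta_2$. We fix a version $\mu_o(\cdot\mid\theta_1)$ of the delegate's conditional belief. The set of contracts is $X$, with default $o\in X$, and player $i$ receives $u_i(x,\theta_i)$ from contract $x$.\footnote{The sets $\Theta_1,\Theta_2,X$ are closed subsets of Euclidean spaces and payoffs are Borel. The set $K$ below carries a sigma-algebra containing its singletons, so pure offers are always allowed. Expected payoffs are computed under the joint law of the agent's type, the offer, and the contract. As TV's definitions presuppose, these laws and the expectations being compared are taken to exist.}

A \emph{menu} is a non-empty subset of $X$. The principal chooses \emph{contracting rights}, a family of menus $(C^k)_{k\in K}$ whose indices we call \emph{offers}. One offer, with menu $\{o\}$, is always present and stands for opting out. The delegate draws an offer from a lottery $\sigma_1(\theta_1)$ on $K$. The agent sees the offer $k$ and draws a contract from a lottery $\sigma_2^k(\theta_2)$ on $C^k\cup\{o\}$. These strategies form an \emph{equilibrium} if:
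\begin{enumerate}
\item[(D)] for each $\theta_1$, no lottery on $K$ gives the delegate a higher expected payoff than $\sigma_1(\theta_1)$, given $\sigma_2$ and $\mu_o(\cdot\mid\theta_1)$;
\item[(A)] for each $k$ and $\theta_2$, no lottery on $C^k\cup\{o\}$ gives the agent a higher expected payoff than $\sigma_2^k(\theta_2)$.
\end{enumerate}
This is perfect Bayesian equilibrium. Since $u_2$ does not involve $\theta_1$, the agent's beliefs enter neither condition. They can be assigned by Bayes' rule where it applies and arbitrarily elsewhere.

\subsection{The Characterization}

A \emph{social choice function} is a measurable map $Y:\Theta\to X$. It is \emph{implementable through delegation} if some contracting rights admit an equilibrium with
\begin{equation}\label{eq:impl}
\int_K \sigma_2^k(\theta_2)\big(\{Y(\theta_1,\theta_2)\}\big)\,\sigma_1(\theta_1)(dk)=1
\qquad\text{for all }(\theta_1,\theta_2)\in\Theta .
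\end{equation}
Write
\[
U(\theta_1'\mid\theta_1)=\int u_1\big(Y(\theta_1',\theta_2),\theta_1\big)\,\mu_o(d\theta_2\mid\theta_1).
\]
The function $Y$ is Bayesian incentive compatible (BIC) and interim individually rational (IIR) for the delegate if, for all $\theta_1,\theta_1'$,
\begin{equation}\label{eq:del}
U(\theta_1\mid\theta_1)\ \ge\ \max\big\{U(\theta_1'\mid\theta_1),\ u_1(o,\theta_1)\big\}.
\end{equation}
It is dominant-strategy incentive compatible (DSIC) and ex-post individually rational (EPIR) for the agent if, for all $\theta_1,\theta_2,\theta_2'$,
\begin{equation}\label{eq:ag}
u_2\big(Y(\theta_1,\theta_2),\theta_2\big)\ \ge\ \max\big\{u_2\big(Y(\theta_1,\theta_2'),\theta_2\big),\ u_2(o,\theta_2)\big\}.
\end{equation}

\begin{theorem}[Thereze and Vaidya]\label{thm:main}
For $Y$ to be implementable through delegation, it is necessary and sufficient that it be
\begin{enumerate}[label=(\roman*)]
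\item BIC and IIR for the delegate, and
\item DSIC and EPIR for the agent.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{sec:proofs} and uses only the definitions above. The asymmetry between the players comes from the moment at which each can imitate. The delegate must do so before the agent acts, so his constraint is an average. The agent can wait until he has seen the offer, so his constraint holds for each delegate type separately.

\subsection{Discussion of Conventions}\label{sec:discussion}

\paragraph{Profiles Outside the Support.}
TV impose \eqref{eq:impl} only on the support of $\mu_o$, while stating \eqref{eq:del} and \eqref{eq:ag} for all types. Under that definition, sufficiency follows from Theorem~\ref{thm:main} for every prior. Our proof of necessity uses \eqref{eq:impl} only at the profiles appearing in the inequality being proved. It therefore gives every constraint that involves $Y$ only on the support, and with full support it gives them all. Other constraints can fail, because $Y$ is then unrestricted off the support.

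\paragraph{Example 1 (Partial Support).}
Let $\Theta_1=\Theta_2=X=\{0,1\}$, $o=0$, $u_1=0$, and $u_2(x,\theta_2)=-x$. Let $\mu_o$ be uniform on the diagonal and $Y(\theta_1,\theta_2)=\mathbf 1[\theta_1\ne\theta_2]$. Allowing only the menu $\{o\}$ produces $Y$ on the support. Yet $Y$ violates EPIR off the diagonal.\hfill$\blacksquare$

\paragraph{Offers vs.\ Plain Menus.}
Say that menus are \emph{plain} if distinct offers have distinct menus. TV formally define contracting rights as a set of menus, which is the plain case. Necessity covers that case as it stands. For sufficiency, TV index menus by $\theta_1$ and have the agent answer the menu of $\theta_1$ with $Y(\theta_1,\theta_2)$. If two delegate types share a menu but need the agent's ties broken differently, this instruction requires him to see the index. Sometimes no other construction works either.

\paragraph{Example 2 (Too Few Menus).}
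Let $\Theta_1=\Theta_2=\{1,2,3\}$, $X=\{0,1\}$, $o=0$, $u_1(x,\theta_1)=x$, and $u_2=0$. The prior puts $1/6$ on each diagonal profile and $1/12$ on each other profile. Let $Y(\theta_1,\theta_2)=\mathbf 1[\theta_1=\theta_2]$. The delegate gets $1/2$ from the truth, $1/4$ from a lie, and $0$ from opting out, and the agent is indifferent. Hence (i) and (ii) hold.

In any implementation, each type $\theta_1$ makes an offer at which the agent takes contract $1$ exactly when $\theta_2=\theta_1$. This requires three distinct offers whose menus contain $1$. The only such menus are $\{1\}$ and $\{0,1\}$, so plain menus cannot implement $Y$.\hfill$\blacksquare$

\medskip

The obstacle in Example 2 is a shortage of menus, and it disappears under mild conditions. Say that a menu $C$ \emph{sustains} $\theta_1$ if, for every $\theta_2$, the contract $Y(\theta_1,\theta_2)$ belongs to $C\cup\{o\}$ and maximizes $u_2(\cdot,\theta_2)$ on that set. Consider the following condition.
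\begin{enumerate}
\item[(S)] Each $\theta_1$ can be assigned a sustaining menu $C^{\theta_1}$ in such a way that $C^{\theta_1}=C^{\theta_1'}$ implies $Y(\theta_1,\cdot)=Y(\theta_1',\cdot)$.
\end{enumerate}

\begin{proposition}\label{prop:plain}
Let $Y$ satisfy (i) and (ii). Condition (S) is sufficient for implementation with plain menus. It is also necessary if $\Theta_2$ is countable or the delegate must use a pure strategy. Moreover, (S) holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the range $Y(\theta_1,\Theta_2)$ determines the function $Y(\theta_1,\cdot)$, as it does when no agent type is indifferent between distinct contracts;
\item infinitely many contracts $z$ satisfy $u_2(z,\theta_2)<u_2(o,\theta_2)$ for all $\theta_2$.
\end{enumerate}
\end{proposition}

With full support and plain menus, case (a) is exactly the case in which the strategies in TV's proof are well defined. Case (b) holds whenever the default can be combined with an arbitrary positive payment by the agent. This is so in TV's procurement, partnership, and resale applications, which are therefore unaffected by Example 2.

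\section{Conclusion}

The constraints in TV's theorem are the equilibrium conditions of the delegation game, restricted to imitation and opting out. Reading them in this way proves both directions with no centralized mechanism in between. It also shows what an offer must convey: the contracts available and, when the agent is indifferent, which of them he is meant to take.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Only if $\Rightarrow$}
Take an equilibrium satisfying \eqref{eq:impl}. If delegate type $\theta_1$ uses the lottery $\sigma_1(\theta_1')$, then for each $\theta_2$ the outcome is $Y(\theta_1',\theta_2)$ almost surely, so he earns $U(\theta_1'\mid\theta_1)$. In particular, his equilibrium payoff is $U(\theta_1\mid\theta_1)$. Opting out earns $u_1(o,\theta_1)$. Thus (D) gives \eqref{eq:del}.

Now fix $\theta_1,\theta_2,\theta_2'$. The integrand in \eqref{eq:impl} is at most one, so at $\sigma_1(\theta_1)$-almost every offer, type $\theta_2$ takes $Y(\theta_1,\theta_2)$ for sure. Likewise, at almost every offer, type $\theta_2'$ takes $Y(\theta_1,\theta_2')$ for sure. Pick an offer with both properties. There, type $\theta_2$ takes $Y(\theta_1,\theta_2)$ although $Y(\theta_1,\theta_2')$ and $o$ are available. Thus (A) gives \eqref{eq:ag}.

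\subsubsection*{If $\Leftarrow$}
Besides opting out, allow one offer for each $k\in\Theta_1$, with menu $C^k=Y(k,\Theta_2)$. Let the delegate offer $k=\theta_1$, and let the agent answer $k$ with $Y(k,\theta_2)$. Then \eqref{eq:impl} holds. The agent's options after $k$ are the contracts $Y(k,\theta_2')$ and $o$, and by \eqref{eq:ag} none is an improvement. The delegate's options pay $U(k\mid\theta_1)$ or $u_1(o,\theta_1)$, and by \eqref{eq:del} none is an improvement. Lotteries only average these payoffs, so (A) and (D) hold.\hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:plain}}

\paragraph{Step 1: (S) is sufficient.}
Let the offers be the sets $C^{\theta_1}$ themselves, together with $\{o\}$. Type $\theta_1$ offers $C^{\theta_1}$, and the agent answers that menu with $Y(\theta_1,\theta_2)$. By (S), this answer is unambiguous. If $C^{\theta_1}=\{o\}$, the answer is always $o$, in agreement with opting out. Condition (A) holds because the menus are sustaining. Condition (D) and equation \eqref{eq:impl} hold as in the preceding proof.

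\paragraph{Step 2: (S) is necessary in the stated cases.}
Take an equilibrium with plain menus that implements $Y$. For each $\theta_1$, there is an offer at which every type $\theta_2$ takes $Y(\theta_1,\theta_2)$ for sure. If the delegate's strategy is pure, it is the offer he makes. If $\Theta_2$ is countable, it is any offer in the intersection of the countably many probability-one events given by \eqref{eq:impl}. Let $C^{\theta_1}$ be its menu, which sustains $\theta_1$ by (A). Equal menus are the same offer and receive the same answers, so (S) holds.

\paragraph{Step 3: Each of (a) and (b) implies (S).}
By \eqref{eq:ag}, the range $Y(\theta_1,\Theta_2)$ sustains $\theta_1$. In case (a), take it as $C^{\theta_1}$. If the agent is never indifferent, $Y(\theta_1,\theta_2)$ is the unique maximizer of $u_2(\cdot,\theta_2)$ on $Y(\theta_1,\Theta_2)\cup\{o\}$, so the range does determine the function.

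In case (b), take distinct contracts $z_1,z_2,\dots$ that every agent type ranks strictly below $o$. Let $B_1,B_2,\dots$ list the open balls with rational center and radius in the Euclidean space containing $\Theta_1$, and set
\[
C^{\theta_1}=Y(\theta_1,\Theta_2)\cup\{z_n:\theta_1\in B_n\}.
\]
The added contracts are worse than $o$, so this menu still sustains $\theta_1$. By EPIR, no $z_n$ is a value of $Y$. Hence $z_n\in C^{\theta_1}$ exactly when $\theta_1\in B_n$. The balls separate points, so distinct types have distinct menus, and (S) holds.\hfill$\blacksquare$

\end{document}
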